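# The matrix orthogonal polynomials of the Schrödinger group from a degree count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinet and Zhedanov showed that the matrix elements of the Schrödinger group in the oscillator basis are given by $2\times2$ matrix orthogonal polynomials. They also found the weight, recurrence relation, difference equation, ladder operators and Rodrigues formula. We give a short proof of all these statements. The conjugated number operator raises degrees by exactly two, so it identifies finite Fock vectors with pairs of polynomials. The matrix polynomials are the oscillator basis in these coordinates, and their structure relations are the ordinary oscillator relations.

## 1. Known results and what is new

The theorem below is due to Vinet and Zhedanov [1]. Their central result is the factorization of the matrix elements through matrix orthogonal polynomials, which is parts (a) and (b). Parts (c)–(e) are their characterization of these polynomials. We prove all five parts.

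The proof in [1, §§2–8] derives a five-term relation for the matrix elements separately for each structural formula. It writes that relation in block form and then cancels a vector $\Psi_{0,k}\in\mathbb C^2$. The cancellation is not valid for a fixed $k$. It requires the components of $\Psi_{0,k}$ to be independent over the polynomials in $k$, which is asserted in [1] but not proved.

The simplest earlier route to (a) and (b) that I know is the general theorem of Groenevelt, Ismail and Koelink [2, Theorem 2.1], based on Durán and Van Assche [3]. One computes the five-term recurrence, puts it in block form, defines the polynomials by that recursion, and compares two solutions. This avoids the cancellation, but gives none of (c)–(e). The sequel [4] follows the method of [1]. The theory of discrete ladder operators in [5] assumes a positive definite weight matrix, whereas the weight here has rank at most one. I know of no later proof of the full statement.

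**What is new** is the proof of (a)–(c). It constructs one linear bijection $J$ by counting degrees and reads every formula through $J$.

- Existence, uniqueness, degree and orthogonality of the polynomials follow before any recurrence is computed. They use only that two coefficients are nonzero.
- All structural identities are obtained directly as polynomial identities, so nothing has to be cancelled. The hypothesis $v\ne0$ of [1] is not needed.
- The difference equation, the two ladder relations and the Rodrigues formula need no separate derivations. Symmetry of the difference operator needs no summation by parts.
- The five-point operators of [1] turn out to be $RL$, $L^2$ and $R^2$, for one pair of three-point operators with $[L,R]=1$.

For (d) and (e) we start from the Gaussian generating function, which comes last in [1]. This removes the disentangling theorems and the four recurrences that [1] normalizes and matches to classical families.

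The ingredients have precedents. Our triangular basis is an operator version of the basis $x^ih(x)^j$ in [3]. Obtaining bispectrality from automorphisms of the Weyl algebra is an idea of Bakalov, Horozov and Yakimov [6]. The generating function goes back to Perelomov and Popov (see [1, §8]). Determining it by first-order equations is a standard Bargmann-space technique; see [7] for the equivalent recurrences.

## 2. The theorem

Let $(e_n)_{n\ge0}$ be the standard basis of $\ell^2$, with inner product linear in the second argument. Put
$$ae_n=\sqrt n\,e_{n-1},\qquad a^\dagger e_n=\sqrt{n+1}\,e_{n+1}.$$
For $v\in\mathbb C$ and $w=\rho e^{i\theta}$ with $\rho\ge0$, let
$$X=va-\bar va^\dagger,\qquad Y=\tfrac12\big(wa^2-\bar w(a^\dagger)^2\big),\qquad S=e^Xe^Y.$$

We use one background fact, which belongs to the construction of the representation [8, Chapters 1 and 4]. The groups $e^{tX}$ and $e^{tY}$ are unitary and act smoothly on the Schwartz space $\mathcal S$ of rapidly decreasing sequences, with generators $X$ and $Y$. Operator identities are understood on $\mathcal S$.

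The objects of study are
$$\psi_{n,k}=\langle e_k,Se_n\rangle,\qquad 
\Psi_{n,k}=\begin{pmatrix}\psi_{2n,k}\\ \psi_{2n+1,k}\end{pmatrix},\qquad 
W(k)=\Psi_{0,k}\Psi_{0,k}^* .$$
Write
$$c=\cosh\rho,\qquad s=e^{i\theta}\sinh\rho,\qquad \gamma=c\bar v+\bar sv,$$
so that $c^2-|s|^2=1$.

Let $\Pi$ be the space of row vectors with two entries in $\mathbb C[x]$, and put
$$(p,q)_W=\sum_{k\ge0}p(k)W(k)q(k)^*.$$
For $w\ne0$, define difference operators on $\Pi$ by
$$(Up)(x)=p(x+1)\begin{pmatrix}-\bar v&-\bar s\\ (x+1-|v|^2)/c&-v\bar s/c\end{pmatrix},$$
$$(Vp)(x)=p(x-1)\begin{pmatrix}-v&c\\ (|v|^2-x)/\bar s&-c\bar v/\bar s\end{pmatrix},$$
$$L=cU+\bar sV+\gamma,\qquad R=cV+sU+\bar\gamma .$$
They act on matrix polynomials row by row.

The Hermite, Charlier and Meixner polynomials are defined by
$$e^{2xt-t^2}=\sum_n H_n(x)\frac{t^n}{n!},\qquad 
e^t(1-t/\alpha)^x=\sum_n C_n(x;\alpha)\frac{t^n}{n!},$$
$$M_n(x;\beta,q)={}_2F_1(-n,-x;\beta;1-1/q).$$

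**Theorem.** *Let $w\ne0$ and $v\in\mathbb C$.*

**(a) Factorization and orthogonality.** *There are unique $2\times2$ matrix polynomials $P_n$ such that*
$$\Psi_{n,k}=P_n(k)\Psi_{0,k}\qquad(k\ge0).$$
*We have $P_0=I$, and $P_n$ has degree $n$ with invertible lower triangular leading coefficient. Moreover,*
$$\sum_{k\ge0}P_n(k)W(k)P_m(k)^*=\delta_{nm}I .$$

**(b) Recurrence.** *With $P_{-1}=0$,*
$$xP_n=A_{n+1}P_{n+1}+B_nP_n+A_n^*P_{n-1},$$
*where*
$$A_n=\begin{pmatrix}\xi_{2n}&0\\ \eta_{2n}&\xi_{2n+1}\end{pmatrix},\qquad 
B_n=\begin{pmatrix}\zeta_{2n}&\eta_{2n+1}\\ \bar\eta_{2n+1}&\zeta_{2n+1}\end{pmatrix},$$
$$\xi_n=-c\bar s\sqrt{n(n-1)},\qquad \eta_n=(v\bar s-c\bar v)\sqrt n,\qquad \zeta_n=c^2n+|s|^2(n+1)+|v|^2 .$$

**(c) Difference equation, ladder relations and Rodrigues formula.** *The operators $L$ and $R$ are mutually adjoint for $(\cdot,\cdot)_W$, so $RL$ is symmetric, and $[L,R]=1$. Put*
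$$\Theta_n=\operatorname{diag}\big(\sqrt{2n(2n-1)},\ \sqrt{2n(2n+1)}\big).$$
*Then*
$$RL\,P_n=\operatorname{diag}(2n,2n+1)\,P_n,$$
$$L^2P_n=\Theta_nP_{n-1},\qquad R^2P_n=\Theta_{n+1}P_{n+1},\qquad R^{2n}I=\Theta_1\cdots\Theta_nP_n .$$

**(d) Generating function and explicit weight.** *We have $\psi_{0,0}=c^{-1/2}e^{-v\gamma/(2c)}$ and*
$$G(z,y):=\sum_{k,n\ge0}\psi_{n,k}\frac{z^ky^n}{\sqrt{k!\,n!}}
=\psi_{0,0}\exp\frac{zy+\frac12sy^2-\frac12\bar sz^2+vy-\gamma z}{c}.\tag{1}$$
*If $\kappa^2=\bar s/(2c)$ and $u=-\gamma/(2c\kappa)$, then, with $H_{-1}=0$,*
$$\Psi_{0,k}=\frac{\psi_{0,0}\,\kappa^k}{\sqrt{k!}}
\begin{pmatrix}H_k(u)\\[2pt] \frac vcH_k(u)+\frac{k}{c\kappa}H_{k-1}(u)\end{pmatrix}.\tag{2}$$

**(e) Charlier–Meixner expansion.** *If also $v\ne0$, then for $\varepsilon\in\{0,1\}$,*
$$\begin{aligned}\psi_{2n+\varepsilon,k}={}&
\frac{e^{-|v|^2/2}\,v^\varepsilon(-\bar v)^k}{c^{\varepsilon+1/2}\,n!}
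\sqrt{\frac{(2n+\varepsilon)!}{k!}}\Big(\frac s{2c}\Big)^n\\
&\times\sum_{m\ge0}\frac1{m!}\Big(-\frac{\bar sv^2}{2c}\Big)^m
C_{2m+\varepsilon}(k;|v|^2)\,M_n\big(m;\varepsilon+\tfrac12,\tanh^2\rho\big).\end{aligned}$$

## 3. Proof

Put $b=S^{-1}aS$, $b^\dagger=S^{-1}a^\dagger S$ and $K=b^\dagger b$. The commutators
$$[a,X]=-\bar v,\qquad [a,Y]=-\bar wa^\dagger,\qquad [a^\dagger,Y]=-wa$$
give constant-coefficient differential equations for the conjugates of $a,a^\dagger$ along $e^{tX}$ and $e^{tY}$. Their solution is the usual Bogoliubov transformation
$$b=ca-\bar sa^\dagger-\bar v,\qquad b^\dagger=ca^\dagger-sa-v,\tag{3}$$
with inverse
$$a=cb+\bar sb^\dagger+\gamma,\qquad a^\dagger=cb^\dagger+sb+\bar\gamma.\tag{4}$$

### Proof of (a)

Let $\mathcal F$ be the space of finite linear combinations of the $e_n$. The *degree* of a nonzero vector in $\mathcal F$ is the largest index that occurs in it.

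Since $c,s\ne0$, each of $b,b^\dagger$ raises degrees by exactly one. Hence $K^je_i$ has degree exactly $2j+i$, and these vectors, for $j\ge0$ and $i\in\{0,1\}$, form a triangular basis of $\mathcal F$. Equivalently,
$$J:\Pi\to\mathcal F,\qquad J(f,g)=f(K)e_0+g(K)e_1,$$
is a linear bijection. Since $SK=a^\dagger aS$, we have
$$\langle e_k,SJp\rangle=p(k)\Psi_{0,k}.\tag{5}$$
Parseval's identity and the unitarity of $S$ then give
$$(p,q)_W=\langle Jq,Jp\rangle,\tag{6}$$
with absolute convergence of the sum.

Define
$$p_n=J^{-1}e_n,\qquad P_n=\begin{pmatrix}p_{2n}\\ p_{2n+1}\end{pmatrix}.$$
Then (5) is the factorization and (6) is the orthogonality.

By triangularity, $e_{2n+i}$ is a combination of the $K^je_l$ with $2j+l\le2n+i$, in which $K^ne_i$ has nonzero coefficient. This gives the degree and leading coefficient of $P_n$, and clearly $P_0=I$. For uniqueness, if $p(k)\Psi_{0,k}=0$ for all $k$, then $SJp=0$ by (5), so $p=0$. ∎

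### Proof of (b)

Multiplying the two expressions in (3) gives
$$Ke_n=\xi_{n+2}e_{n+2}+\eta_{n+1}e_{n+1}+\zeta_ne_n+\bar\eta_ne_{n-1}+\bar\xi_ne_{n-2}.$$
Apply $J^{-1}$, which turns $K$ into multiplication by $x$. The identities with indices $2n$ and $2n+1$ are the two rows of (b). ∎

### Proof of (c)

We claim that
$$bJ=JU,\qquad b^\dagger J=JV.\tag{7}$$
From $bb^\dagger=K+1$ we get, for every polynomial $f$,
$$bf(K)=f(K+1)b,\qquad b^\dagger f(K)=f(K-1)b^\dagger .$$
These are the shifts in $U$ and $V$. So it suffices to compute $b$ and $b^\dagger$ on $e_0$ and $e_1$. By (3),
$$be_0=-\bar ve_0-\bar se_1,\qquad b^\dagger e_0=-ve_0+ce_1 .$$
These are the first rows of the matrices in $U$ and $V$. Apply $b$ to the second equation and $b^\dagger$ to the first:
$$(K+1)e_0=|v|^2e_0+v\bar se_1+c\,be_1,\qquad 
Ke_0=|v|^2e_0-c\bar ve_1-\bar s\,b^\dagger e_1 .$$
Solving for $be_1$ and $b^\dagger e_1$ gives the second rows. This proves (7).

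By (4) and (7),
$$L=J^{-1}aJ,\qquad R=J^{-1}a^\dagger J .$$
Hence $[L,R]=1$, the two operators are mutually adjoint by (6), and
$$Lp_n=\sqrt n\,p_{n-1},\qquad Rp_n=\sqrt{n+1}\,p_{n+1}.$$
Applying these relations twice gives the formulas for $RL$, $L^2$ and $R^2$. Iterating the formula for $R^2$ from $P_0=I$ gives the Rodrigues formula. ∎

### Proof of (d)

We prove (1) and the value of $\psi_{0,0}$ for all $v,w$, including $w=0$. The series $G$ is entire because $|\psi_{n,k}|\le1$.

Replacing $S$ by $aS$, $a^\dagger S$, $Sa$ or $Sa^\dagger$ replaces $G$ by $\partial_zG$, $zG$, $yG$ or $\partial_yG$, respectively. By (4) and (3),
$$Sa=(ca+\bar sa^\dagger+\gamma)S,\qquad a^\dagger S=S(ca^\dagger-sa-v).$$
Therefore
$$c\,\partial_zG=(y-\bar sz-\gamma)G,\qquad c\,\partial_yG=(z+sy+v)G,$$
and (1) follows.

In particular $\psi_{0,1}=-(\gamma/c)\psi_{0,0}$, and $\sqrt2\,\psi_{0,2}=-(\bar s/c)\psi_{0,0}$ when $v=0$. For $0\le t\le1$ put
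$$f(t)=\langle e_0,e^{tY}e_0\rangle,\qquad g(t)=\langle e_0,e^{tX}e^Ye_0\rangle .$$
Using those relations with parameters $(0,tw)$ for $f$ and $(tv,w)$ for $g$, we find
$$f'=\tfrac w{\sqrt2}\langle e_2,e^{tY}e_0\rangle=-\tfrac\rho2\tanh(t\rho)\,f,\qquad 
g'=v\langle e_1,e^{tX}e^Ye_0\rangle=-\tfrac{tv\gamma}{c}\,g .$$
Since $f(0)=1$, we get $g(0)=f(1)=c^{-1/2}$ and $\psi_{0,0}=g(1)=c^{-1/2}e^{-v\gamma/(2c)}$.

For $w\ne0$, the factor of (1) that depends on $z$ is the Hermite generating function with $t=\kappa z$. Extracting the coefficient of $z^k$ gives
$$\sum_n\psi_{n,k}\frac{y^n}{\sqrt{n!}}
=\frac{\psi_{0,0}\kappa^k}{\sqrt{k!}}\,e^{(vy+sy^2/2)/c}\,H_k\Big(u+\frac y{2c\kappa}\Big).\tag{8}$$
Since $H_k'=2kH_{k-1}$, the coefficients of $y^0$ and $y^1$ give (2). ∎

### Proof of (e)

We read the matrix elements of $e^X$ and $e^Y$ from (1).

For $w=0$, the coefficient of $z^k/k!$ in (1) is $e^{-|v|^2/2}e^{vy}(y-\bar v)^k$. This is a multiple of the Charlier generating function with $t=vy$ and $\alpha=|v|^2$. Thus
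$$\langle e_k,e^Xe_m\rangle=e^{-|v|^2/2}\,\frac{v^m(-\bar v)^k}{\sqrt{m!\,k!}}\,C_m(k;|v|^2).\tag{9}$$

For $v=0$, we have $G=c^{-1/2}e^{zy/c}e^{sy^2/(2c)}e^{-\bar sz^2/(2c)}$. The powers of $z$ and $y$ in each term have the same parity, and the coefficient of $z^{2m+\varepsilon}y^{2n+\varepsilon}$ is
$$c^{-1/2}\sum_{j=0}^{\min(m,n)}\frac{c^{-2j-\varepsilon}}{(2j+\varepsilon)!\,(n-j)!\,(m-j)!}
\Big(\frac s{2c}\Big)^{n-j}\Big(-\frac{\bar s}{2c}\Big)^{m-j}.$$
Now use
$$(2j+\varepsilon)!=4^jj!\,(\varepsilon+\tfrac12)_j,\qquad 
\frac{n!}{(n-j)!}=(-1)^j(-n)_j,\qquad -|s|^{-2}=1-\coth^2\rho .$$
The sum becomes the ${}_2F_1$ defining $M_n$, and
$$\langle e_{2m+\varepsilon},e^Ye_{2n+\varepsilon}\rangle
=\frac{\sqrt{(2m+\varepsilon)!\,(2n+\varepsilon)!}}{c^{\varepsilon+1/2}\,m!\,n!}
\Big(\frac s{2c}\Big)^n\Big(-\frac{\bar s}{2c}\Big)^m
M_n\big(m;\varepsilon+\tfrac12,\tanh^2\rho\big).\tag{10}$$

Substitute (9) and (10) into the absolutely convergent Parseval expansion
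$$\psi_{n,k}=\sum_m\langle e_k,e^Xe_m\rangle\langle e_m,e^Ye_n\rangle .$$
This gives (e). ∎

## 4. Remarks

**Agreement with [1].** By uniqueness in (a), the $P_n$ are the polynomials of [1]. The matrices in $U$ and $V$ are the ladder matrices $\bar{\mathcal A}_x$ and $\mathcal A_x$ of [1, §4.4]. By (7), $VU=x$ and $UV=x+1$. Hence, with $\mu=c\gamma+\bar s\bar\gamma$,
$$RL=c\bar s\,V^2+cs\,U^2+\mu V+\bar\mu U+c^2x+|s|^2(x+1)+|\gamma|^2,$$
$$R^2=c^2V^2+s^2U^2+2\bar\gamma(cV+sU)+cs(2x+1)+\bar\gamma^2 .$$
These are the difference operator of [1, §5] and the raising operator of [1, §6], written there as acting from the right. The upper left entry of $B_n$ is misprinted in [1] as $\xi_{2n}$.

Equations (1) and (8) are the two generating functions of [1, §8]. By the definition of two-variable Hermite polynomials used there, (1) says that
$$\sqrt{k!\,n!}\,\psi_{n,k}=\psi_{0,0}\,H_{k,n}(-\bar\gamma/c,\ \bar v/c)$$
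for the matrix $\frac1c\begin{pmatrix}\bar s&-1\\-1&-s\end{pmatrix}$. These arguments agree with those in [1] for real $v$ and correct them otherwise. The scalar case $w=0$, $v\ne0$ is (9).

**Why the matrices are $2\times2$.** Their size is the amount by which $K$ raises degrees. If $w=0$ and $v\ne0$, that amount is one, and the same argument gives scalar polynomials, namely the Charlier polynomials in (9).

## References

1. L. Vinet and A. Zhedanov, *Representations of the Schrödinger group and matrix orthogonal polynomials*, J. Phys. A 44 (2011), 355201; arXiv:1105.0701.
2. W. Groenevelt, M. E. H. Ismail and E. Koelink, *Spectral decomposition and matrix-valued orthogonal polynomials*, Adv. Math. 244 (2013), 91–105; arXiv:1206.4785.
3. A. J. Durán and W. Van Assche, *Orthogonal matrix polynomials and higher-order recurrence relations*, Linear Algebra Appl. 219 (1995), 261–280.
4. V. X. Genest, L. Vinet and A. Zhedanov, *Generalized squeezed-coherent states of the finite one-dimensional oscillator and matrix multi-orthogonality*, arXiv:1202.3410.
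5. B. Eijsvoogel, L. Morey and P. Román, *Duality and difference operators for matrix valued discrete polynomials on the nonnegative integers*, arXiv:2110.13019.
6. B. Bakalov, E. Horozov and M. Yakimov, *Automorphisms of the Weyl algebra and bispectral operators*, arXiv:q-alg/9707018.
7. F. M. Miatto and N. Quesada, *Fast optimization of parametrized quantum optical circuits*, arXiv:2004.11002.
8. G. B. Folland, *Harmonic Analysis in Phase Space*, Annals of Mathematics Studies 122, Princeton University Press, 1989.
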